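\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm-}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\pa{\partial}
\newcommand\e{\epsilon}
\newcommand\ind{\operatorname{ind}}
\newcommand\topind{\operatorname{top-ind}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\supp{\operatorname{supp}}
\newcommand\End{\operatorname{End}}
\newcommand\diag{\operatorname{diag}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\loc{\mathrm{loc}}
\newcommand\pair[1]{\langle #1\rangle}
\newcommand\norm[1]{\|#1\|}

\begin{document}
\title{A Callias index theorem for pseudodifferential operators on arbitrary manifolds}
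\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58J20; Secondary 19K56, 58J40}
\keywords{index theorem, Callias operator, pseudodifferential operator, degenerate potential, Hermitian pencil}

\begin{abstract}
We compute the index of $D+i\Phi$, where $D$ is a symmetric elliptic pseudodifferential operator of any positive order on an arbitrary noncompact manifold and $\Phi$ is Hermitian. The potential need not commute with the symbol of $D$. It may be unbounded, and it may have a kernel of varying rank at infinity. Under one coercivity estimate, uniform in the coupling constant, the index is determined by a bundle on the cosphere bundle over a compact hypersurface. The result holds in K-theory for families and contains Kottke's theorem for scattering operators. For differential operators with invertible potentials the constant in the estimate may grow subexponentially, and in order one we show that this threshold is sharp.
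\end{abstract}

\maketitle

\section{Introduction}

The index theorem of C.\ Callias \cite{Ca} concerns the Dirac operator on an odd-dimensional Euclidean space, perturbed by $i$ times a Hermitian matrix potential. It expresses the index through the values of the potential on a large sphere. R.\ Bott and R.\ Seeley \cite{BS} explained the formula in terms of symbols. N.\ Anghel \cite{An}, J.\ R{\aa}de \cite{Ra} and U.\ Bunke \cite{Bu} extended it to Dirac operators on complete manifolds, where a compact hypersurface takes the place of the sphere.

C.\ Kottke \cite{K1} passed from Dirac operators to pseudodifferential ones. For $P=D+i\Phi$, with $D$ elliptic of positive order and with Hermitian symbols, he proved
\[
\ind(P)=\int_{S^*_{\pa X}X}\ch(V^+_+)\,\pi^*\Td(\pa X),
\]
together with a version for families in cohomology. Here $V^+_+$ is the subbundle on which both $\sigma(D)$ and $\Phi$ are positive. His theorem has three restrictions: the manifold is asymptotically conic and $D$ lies in the scattering calculus; $\Phi$ is invertible at infinity; and $\Phi$ commutes there with the symbol of $D$. Later work relaxes the first restriction for Lie manifolds \cite{CN} and for operators having a bounded commutator with the potential \cite{SS,vdD}. It relaxes the second for Dirac operators on asymptotically conic manifolds when $\Phi$ has constant rank at infinity \cite{K2}.

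Here we remove all three restrictions together. Let $X$ be any manifold, $D$ a symmetric elliptic pseudodifferential operator of order $m>0$, and $\Phi$ a Hermitian endomorphism. We use no calculus at infinity. We ask that the off-diagonal parts of $D$ be compact, in the sense of section \ref{S:operators}, and that the operators $P_\lambda=D+i\lambda\Phi$ and $P_{-\lambda}$ be adjoint to each other. For bounded $\Phi$ the latter just says that $D$ is essentially self-adjoint. The following is proved in section \ref{S:results}.

\begin{thm-}
Suppose there are a compact set $K$ and a constant $C_0$ such that
\[
\norm{u}+\norm{Du}\le C_0\norm{(D+i\lambda\Phi)u}
\qquad\text{for all } u\in C_c^\infty(X\setminus K;V),\ |\lambda|\ge1 .
\]
Then $P=D+i\Phi$ is Fredholm. If $Y$ is a compact hypersurface enclosing $K$, near which the number of positive eigenvalues of $\Phi$ is locally constant, then
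\[
\ind(P)=\int_{S^*_YX}\ch(W)\,\pi^*\Td(Y).
\]
\end{thm-}

To define $W$, put $\Psi=\Phi-\delta$ for small $\delta>0$. The estimate forces $\Psi^{-1}\sigma(D)$ to have no imaginary eigenvalues over $Y$. Take its spectral subbundle for the right half-plane; then $W$ is the positive part of this subbundle for the form $\pair{\Psi\,\cdot,\cdot}$. In the commuting case $W=V^+_+$, and the condition on $Y$ says exactly that the positive eigenspaces of $\Phi$ form a vector bundle near $Y$.

The estimate holds under Kottke's hypotheses and under Anghel's. In several situations the theorem gives the formula for every Fredholm operator. This happens for Dirac operators with arbitrary Hermitian potentials on asymptotically conic manifolds (Corollary \ref{C:scattering}). It also happens for operators of any order in bounded geometry when $[D,\Phi]$ vanishes at infinity and the nonzero eigenvalues of $\Phi$ stay away from zero (Corollary \ref{C:bounded}).

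One might hope that it is always enough for each $P_\lambda$ to be Fredholm. This is false, and we locate the threshold. For a differential operator whose potential is invertible, and for which $W$ is defined, it suffices that $\norm u\le C_\lambda\norm{P_\lambda u}$ near infinity with $\log C_\lambda=o(|\lambda|^{1/m})$. For $m=1$ there are counterexamples with $C_\lambda=e^{c|\lambda|}$, for every $c>0$. We also show that the term $\norm{Du}$ cannot in general be omitted when $\Phi$ has a kernel.

The proof changes the principal symbol of $P_\lambda$ on a compact set so that the new operator is invertible for large $\lambda$. The index of $P$ is then the topological index of the quotient of the two symbols, which reduces to a loop over $S^*_YX$. Section \ref{S:operators} collects local estimates, and section \ref{S:callias} introduces the operators and the bundle $W$. Section \ref{S:comparison}, the analytic part of the paper, proves the invertibility. Section \ref{S:reduction} is topological. The theorems, their applications and the counterexamples are in section \ref{S:results}, and section \ref{S:previous} compares them with earlier work.

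\section{Operators on noncompact manifolds}\label{S:operators}

\subsection{Operators and symbols}
Let $X$ be a smooth manifold without boundary, with a positive density, and let $V\to X$ be a Hermitian vector bundle. We write $\norm{\cdot}$ for the $L^2$ norm, and $\norm{\cdot}_s$ for a Sobolev norm on sections supported in a fixed compact set. An auxiliary metric defines $|\xi|$ and $S^*X$. Principal symbols are normalized by $\sigma(-i\pa_x)=\xi$. Cutoff functions are smooth with values in $[0,1]$.

A classical pseudodifferential operator $A$ on $V$ of order $m>0$ is \emph{admissible} if $\psi A\chi$ and $\chi A\psi$ are compact on $L^2$ whenever $\chi$ and $\psi$ are cutoffs with disjoint supports and $\chi$ has compact support. Properly supported operators, in particular differential operators, are admissible. So are scattering operators \cite{Me}.

Suppose that $\chi$ or $1-\chi$ has compact support, and that $\psi\in C_c^\infty$ equals $1$ near $\supp d\chi$. Pseudolocality and admissibility give
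\begin{equation}\label{E:comm}
[A,\chi]=\psi[A,\chi]\psi+R,\qquad R\text{ compact on }L^2,
\end{equation}
where the first term has order $m-1$. If $A$ is elliptic, a local parametrix shows that $u\in L^2$ and $Au\in L^2_\loc$ imply $u\in H^m_\loc$, and that
\begin{equation}\label{E:elliptic}
\norm{\chi u}_m\le C_\chi(\norm{Au}+\norm u),\qquad \chi\in C_c^\infty .
\end{equation}

The next two lemmas are standard. The first allows estimates to be localized without enlarging the cutoff. Put $\ell=\lceil m\rceil$.

\begin{lem}\label{L:cutoff}
Let $A$ be admissible, $\chi$ a compactly supported cutoff and $\eta>0$. Then
\[
\norm{[A,\chi^\ell]u}\le\eta\norm{\chi^\ell u}_m+C\norm u,\qquad u\in L^2\cap H^m_\loc .
\]
\end{lem}
\begin{proof}
By \eqref{E:comm} we may assume that $u$ and the kernel of $A$ are supported in fixed compact sets. Commuting one factor at a time gives $[A,\chi^\ell]=\sum_{j=1}^\ell A_j\chi^{\ell-j}$, with $A_j$ of order $m-j$. So it suffices to estimate $n_j=\norm{\chi^{\ell-j}u}_{m-j}$ for $1\le j\le\ell$. We have $n_\ell\le C\norm u$.

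For $1\le j<\ell$, represent the square of the $H^{m-j}$ norm by an operator $E$ of order $2(m-j)$. With $w=\chi^{\ell-j-1}u$,
\[
n_j^2=\pair{Ew,\chi^2w}+\pair{[E,\chi]w,\chi w}\le Cn_{j+1}(n_{j-1}+n_j).
\]
Hence $n_j\le\eta n_{j-1}+C_\eta n_{j+1}$ for every $\eta>0$. Upward induction gives $n_j\le\eta n_0+C_\eta n_{j+1}$, and then downward induction gives $n_j\le\eta n_0+C_\eta n_\ell$.
\end{proof}

The second is the estimate with parameter of Agmon and Seeley \cite{Ag1,Se}.

\begin{lem}\label{L:agmon}
Let $A$ be admissible and $\Theta\in C^\infty(X;\End V)$. Suppose that, over a compact set $L$, the endomorphism $\sigma(A)(\xi)+\lambda\Theta$ is invertible for all $(\xi,\lambda)\ne0$ with $\lambda\ge0$. Then for $u\in H^m$ supported in $L$ and $\lambda\ge0$,
\[
\norm u_m+\lambda\norm u\le C\big(\norm{(A+\lambda\Theta)u}+\norm u\big).
\]
\end{lem}
\begin{proof}
By homogeneity, $|(\sigma(A)(\xi)+\lambda\Theta)v|\ge c(|\xi|^m+\lambda)|v|$. This and Plancherel's theorem prove the estimate for constant coefficients. If $u$ is supported in a small enough coordinate ball, freezing $\sigma(A)$ and $\Theta$ at its center causes an error of at most $\eta(\norm u_m+\lambda\norm u)+C\norm u$, with $\eta$ as small as we wish. Now use a finite partition of unity. It commutes with $\Theta$, and its commutators with $A$ are absorbed using \eqref{E:comm} and $\norm u_{m-1}\le\eta\norm u_m+C_\eta\norm u$.
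\end{proof}

\subsection{Families of operators}
From now on $X\to Z$ is a smooth fiber bundle over a compact manifold, and operators act along the fibers and depend smoothly on $z\in Z$. A single operator is the case in which $Z$ is a point. Compact sets are compact in the total space, and estimates are uniform in $z$.

Some continuity at infinity is needed to define an index in $K^0(Z)$. We assume given local trivializations of $(X,V)$ over $Z$ which, after multiplication by a positive function, identify the $L^2$ spaces unitarily. In these trivializations the compact operators in the definition of admissibility are required to be norm continuous in $z$. The lemmas above then hold uniformly in $z$.

\subsection{The index theorem}
Let $G$ be a family of order $0$ such that $1+G$ is elliptic. Suppose that its kernel is supported in the interior of a compact region whose boundary is a fiber bundle over $Z$. The symbol of $1+G$ defines a class in $K^0_c(T^*(X/Z))$. The Atiyah--Singer theorem for families \cite{AS1,AS4}, applied on the double of the region, states that
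\begin{equation}\label{E:AS}
\ind(1+G)=\topind[\sigma(1+G)]\in K^0(Z).
\end{equation}
We also use two properties of the topological index from these papers. It is compatible with the pushforward along fiberwise embeddings. For a bundle $Y\to Z$ of closed manifolds it satisfies
\begin{equation}\label{E:AScoh}
\ch(\topind\alpha)=\int_{T^*(Y/Z)}\ch(\alpha)\,\pi^*\Td(Y/Z).
\end{equation}
Here $\Td(Y/Z)$ is the Todd class of the complexified vertical tangent bundle, and the fibers of $T^*(Y/Z)\to Z$ are oriented so that no sign appears.

\section{Operators of Callias type}\label{S:callias}

Let $D$ be an admissible elliptic family of order $m>0$, symmetric on $C_c^\infty$, and write $\sigma=\sigma(D)$. Let $\Phi\in C^\infty(X;\End V)$ be Hermitian. On each fiber let $\cH\subset L^2$ be the completion of $C_c^\infty$ in the norm
\[
\norm u_\cH^2=\norm u^2+\norm{Du}^2+\norm{\Phi u}^2 .
\]
By \eqref{E:elliptic}, $H^m_{\mathrm{comp}}\subset\cH\subset H^m_\loc$. We assume that in the given trivializations $\cH$ is independent of $z$, with locally uniformly equivalent norms, and that $D,\Phi:\cH\to L^2$ are norm continuous. Put
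\[
P_\lambda=D+i\lambda\Phi:\cH\to L^2,\qquad P=P_1 .
\]
We say that $P$ is \emph{of Callias type} if, for $|\lambda|\ge1$, the unbounded operators $P_\lambda$ and $P_{-\lambda}$ with domain $\cH$ are adjoint to each other. This is assumed from now on.

Fix a compact set $K$. We consider two estimates, each for all $u\in C_c^\infty(X\setminus K;V)$ and all $|\lambda|\ge1$:
\begin{gather}
\norm u\le C_\lambda\norm{P_\lambda u},\tag{I}\\
\norm u+\norm{Du}\le C_0\norm{P_\lambda u}.\tag{U}
\end{gather}
The first is the condition called injectivity near infinity in \cite{K1}. Both extend by density to sections in $\cH$ with support disjoint from $K$. With $C_1=C_0+1$, (U) implies
\begin{equation}\label{E:Phi}
|\lambda|\,\norm{\Phi u}\le C_1\norm{P_\lambda u}.
\end{equation}

\begin{prop}\label{P:fredholm}
If \textup{(I)} holds, then $P_\lambda$ is Fredholm and $\ind(P_\lambda)=\ind(P)$ for $\lambda\ge1$. If moreover $C_\lambda\le C_0$ for all $\lambda$, the same is true of $P_\lambda-i\e$ for $0\le\e\le1/(2C_0)$.
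\end{prop}
\begin{proof}
Being an adjoint, $P_\lambda$ is closed, so its graph norm is equivalent to the norm of $\cH$. Let $\chi$ be a compactly supported cutoff equal to $1$ near $K$. Applying (I) to $(1-\chi)u$ gives
\[
\norm u_\cH\le C\big(\norm{P_\lambda u}+\norm{[D,\chi]u}+\norm{\chi u}\big).
\]
The operators $[D,\chi]$ and $\chi$ are compact from $\cH$ to $L^2$. So $P_\lambda$ has closed range and finite-dimensional kernel, and the same holds for its adjoint $P_{-\lambda}$. The operators $P_\lambda-i\e$ and their adjoints satisfy (I) with constant $2C_0$, so the same argument applies to them. The indices agree by homotopy invariance.
\end{proof}

We now define the bundle which replaces $V^+_+$. Call a pair $(\sigma,\Psi)$ of invertible Hermitian endomorphisms \emph{hyperbolic} if $\sigma+is\Psi$ is invertible for all $s\in\R$. Equivalently, $T=\Psi^{-1}\sigma$ has no eigenvalue on the imaginary axis. This is an open condition, and commuting pairs satisfy it.

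Let $E^+$ and $E^-$ be the spectral subbundles of $T$ for the right and left half-planes, and let $S=\pm1$ on $E^\pm$. Since $T^*=\Psi T\Psi^{-1}$, the holomorphic functional calculus gives $S^*=\Psi S\Psi^{-1}$. Thus $\Psi S$ is Hermitian, and $E^+$ is orthogonal to $E^-$ for the nondegenerate form $\pair{\Psi\,\cdot,\cdot}$. The compression of $\Psi$ to $E^\pm$ is therefore invertible. Its positive and negative spectral subbundles give a splitting $E^\pm=E^\pm_+\oplus E^\pm_-$, and we set
\[
W(\sigma,\Psi)=E^+_+ .
\]
If $\sigma$ and $\Psi$ commute, this is the subbundle on which both are positive.

Let $r(x)$ be the number of positive eigenvalues of $\Phi(x)$. On a compact set near which $r$ is locally constant, these eigenvalues are bounded below by some $\gamma>0$. On such a set
\begin{equation}\label{E:gap}
\Phi\le\gamma^{-1}\Phi^2 .
\end{equation}

\begin{lem}\label{L:pencil}
Suppose \textup{(U)} holds, and that the positive eigenvalues of $\Phi$ at a point $x\notin K$ are at least $\gamma$. Then $(\sigma(x,\xi),\Phi(x)-\delta)$ is hyperbolic for $\xi\neq0$ and $0<\delta\le\gamma/(2C_1^2)$.
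\end{lem}
\begin{proof}
Fix $s\ne0$. Apply \eqref{E:Phi} with $\lambda=sh^{-m}$ to $u=e^{i\psi/h}\phi$, where $\psi$ is real, $d\psi(x)=\xi$, and the section $\phi$ is supported near $x$. Letting $h\to0$ and then concentrating $\phi$ at $x$, we obtain
\[
|s|\,|\Phi v|\le C_1|(\sigma+is\Phi)v|,\qquad v\in V_x .
\]
Suppose that $(\sigma+is(\Phi-\delta))v=0$. Then $|\Phi v|\le C_1\delta|v|$. Pairing the equation with $v$ and taking imaginary parts gives
\[
\delta|v|^2=\pair{\Phi v,v}\le\gamma^{-1}|\Phi v|^2\le\gamma^{-1}C_1^2\delta^2|v|^2\le\tfrac12\delta|v|^2 ,
\]
so $v=0$. Finally, $\Phi-\delta$ is invertible because $0<\delta<\gamma$.
\end{proof}

\section{An invertible comparison operator}\label{S:comparison}

We say that a compact hypersurface $Y\subset X$ \emph{encloses} $K$ if it is a fiber bundle over $Z$ and bounds a compact region containing $K$ in its interior. Fix such a $Y$. We treat four sets of hypotheses together; the first is that of the main theorem.
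\begin{enumerate}
\item[(a)] (U) holds and $r$ is locally constant on $X\setminus K$. If $Z$ is a point, $r$ need only be locally constant near $Y$.
\item[(b)] (I) holds with $C_\lambda=C_0$. The operator $D$ is differential of order one, with $|\sigma(\xi)|\le|\xi|$ for a metric which is complete on each fiber. On $X\setminus K$, the function $r$ is locally constant and $\Phi$ commutes with $\sigma$.
\item[(c)] (I) holds with $C_\lambda=C_0$, the pair $(\sigma,\Phi)$ is hyperbolic over $Y$, and $\Phi$ is invertible almost everywhere on each fiber of $X\setminus K$.
\item[(d)] (I) holds with $\log C_\lambda=o(|\lambda|^{1/m})$, the pair $(\sigma,\Phi)$ is hyperbolic over $Y$, and $D$ is a differential operator.
\end{enumerate}

Choose a thin outward collar $Y\times[0,7]_t$. Sets such as $\{t\le3\}$ are understood to include the region bounded by $Y$, and sets such as $\{t\ge5\}$ to include everything beyond the collar. In cases (a) and (b), let $\gamma$ be a lower bound for the positive eigenvalues of $\Phi$ on the collar, and put
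\[
\delta=\gamma/(2C_1^2),\qquad \e=1/(2C_0).
\]
In cases (c) and (d) put $\delta=\e=0$. Set $\Psi=\Phi-\delta$. In every case $(\sigma,\Psi)$ is hyperbolic over the collar: by Lemma \ref{L:pencil} in case (a), by commutativity in case (b), and by openness otherwise. We define
\[
\Sigma=S^*_Y(X/Z),\qquad W=W(\sigma,\Psi)\to\Sigma .
\]
Up to isomorphism, $W$ is $W(\sigma,\Phi-\delta')$ for any sufficiently small $\delta'>0$.

Choose cutoffs $a$, $b$, $\rho$ depending only on $t$, with
\[
a=\begin{cases}0&t\le1\\1&t\ge2,\end{cases}\qquad
b=\begin{cases}1&t\le2\\0&t\ge3,\end{cases}\qquad
\rho=\begin{cases}1&t\le4\\0&t\ge5.\end{cases}
\]
Let $\Theta$ be a smooth endomorphism which equals $-1$ for $t\le0$, is a convex combination of $-1$ and $i\Psi$ for $0\le t\le1$, and equals $i(\Phi-\delta\rho)$ for $t\ge1$. It is invertible on $\{t\le4\}$. Let $\Lambda$ be a properly supported family with principal symbol $|\xi|^m$, and put
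\[
A=aDa+\Theta\,b\Lambda b,\qquad Q_\lambda=A+\lambda\Theta-i\e,\qquad q=\sigma(A)=a^2\sigma+b^2|\xi|^m\Theta .
\]
We have $q+\lambda\Theta=a^2\sigma+(b^2|\xi|^m+\lambda)\Theta$. By hyperbolicity, the hypothesis of Lemma \ref{L:agmon} holds over $\{t\le4\}$, and over $\{t\le7\}$ if $\delta=0$. Also $q=\sigma$ for $t\ge3$, so $A$ is elliptic everywhere.

\begin{lem}\label{L:relative}
For $\lambda\ge1$ the family $Q_\lambda:\cH\to L^2$ is Fredholm, and
\[
\ind(P)-\ind(Q_\lambda)=\topind[\sigma q^{-1}].
\]
\end{lem}
\begin{proof}
Let $G$ be a family of order $0$ with symbol $\sigma q^{-1}-1$ and kernel supported in $\{t<4\}$. By admissibility, $Q_\lambda-(P_\lambda-i\e)$ and $GQ_\lambda$ are each the sum of a compactly supported operator of order $m$ and a compact operator on $L^2$. Their principal symbols are $q-\sigma$ and $\sigma-q$. Hence $(1+G)Q_\lambda-(P_\lambda-i\e)$ is compact from $\cH$ to $L^2$. The claim follows from Proposition \ref{P:fredholm} and \eqref{E:AS}.
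\end{proof}

\begin{prop}\label{P:invertible}
In each of the cases \textup{(a)--(d)}, the family $Q_\lambda$ is invertible for all large $\lambda$.
\end{prop}
\begin{proof}
Suppose $w\in L^2$ is orthogonal to the range of $Q_\lambda$. Then the formal adjoint $Q_\lambda^\dagger$ annihilates $w$, so $w\in H^m_\loc$. It follows that $P_{-\lambda}w=(P_\lambda-Q_\lambda)^\dagger w$ lies in $L^2$. Thus $w$ is in the domain of $P_\lambda^*$, which is $\cH$. Since $Q_\lambda$ is Fredholm, it suffices to show that $Q_\lambda$ and $Q_\lambda^\dagger$ are injective on $\cH$. We treat $Q_\lambda$. The argument for $Q_\lambda^\dagger$ is the same, with $A^\dagger$, $\Theta^*$ and $-i$ in place of $A$, $\Theta$ and $i$.

Suppose that $\lambda_k\to\infty$ and $z_k\to z$, and that sections $u_k\in\cH$ over $z_k$ satisfy
\[
Q_{\lambda_k}u_k=0,\qquad\norm{u_k}=1 .
\]
We work in a trivialization near $z$. All operators and cutoffs converge as $z_k\to z$, and we omit $z_k$ from the notation. We may assume that $u_k$ converges weakly in $L^2$ to some $u$.

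\smallskip\emph{Step 1: the inner region.}
For a cutoff $\chi$ supported in $\{t<4\}$,
\[
(A+\lambda_k\Theta)\chi^\ell u_k=[A,\chi^\ell]u_k+i\e\chi^\ell u_k .
\]
Lemmas \ref{L:cutoff} and \ref{L:agmon} give $\norm{\chi^\ell u_k}_m+\lambda_k\norm{\chi^\ell u_k}\le C$. So on $\{t<4\}$ the sequence $u_k$ is bounded in $H^m_\loc$ and tends to $0$ in $L^2_\loc$. If $\delta=0$, the same holds on $\{t<7\}$.

Put $\mu_k=\delta\lambda_k\rho$. If $\chi$ is supported in $\{t>3\}$ and $\chi$ or $1-\chi$ has compact support, the equation $\chi Q_{\lambda_k}u_k=0$ reads
\begin{equation}\label{E:local}
(P_{\lambda_k}-i\mu_k-i\e)\chi u_k=[D,\chi]u_k+\chi D(1-a)u_k .
\end{equation}
The last term tends to $0$ in $L^2$ by admissibility and the previous paragraph. It vanishes if $D$ is differential.

\smallskip\emph{Step 2: a reduction.}
Fix a cutoff $\theta$ supported in $\{t>5\}$ and equal to $1$ on $\{t\ge6\}$. In cases (a)--(c) it is enough to prove that
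\begin{equation}\label{E:goal}
(1-\theta)u_k\to0\quad\text{and}\quad[D,\theta]u_k\to0\qquad\text{in }L^2 .
\end{equation}
Indeed, (I) and \eqref{E:local} then give $\norm{\theta u_k}\le C_0\e\norm{\theta u_k}+o(1)$. Since $C_0\e\le\frac12$, this contradicts $\norm{u_k}=1$.

\smallskip\emph{Step 3: case \textup{(a)}.}
Apply (U) to \eqref{E:local} with cutoffs $\chi^\ell$ compactly supported in $\{t>5\}$, where $\mu_k=0$. By \eqref{E:elliptic} and Lemma \ref{L:cutoff}, $u_k$ is bounded in $H^m_\loc$ on $\{t>5\}$. So $[D,\theta]u_k$ is bounded, and applying (U) and \eqref{E:Phi} to $\theta u_k$ gives
\begin{equation}\label{E:outer}
\norm{\theta u_k}_\cH+\lambda_k\norm{\Phi\theta u_k}\le C .
\end{equation}
In particular $\theta u\in\cH$ and $\Phi\theta u=0$.

We have no derivative bounds on $\{4\le t\le5\}$, and there we use an energy identity instead. Take $\chi=\chi_0\chi_1$. Here $\chi_0$ is a fixed cutoff supported in $\{t>3\}$ and equal to $1$ on $\{t\ge7/2\}$, while $\chi_1$ is compactly supported and equal to $1$ near $\{t\le7\}$. Put $v_k=\chi u_k$ and let $f_k$ be the right side of \eqref{E:local}. The support of $d\chi$ lies in $\{t<4\}\cup\{t>5\}$, where $u_k$ is bounded in $H^m_\loc$. By \eqref{E:comm} and Rellich's theorem, $f_k\to[D,\chi]u$ strongly in $L^2$. Pairing \eqref{E:local} with $v_k$ and taking imaginary parts gives
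\begin{equation}\label{E:energy}
\e\norm{v_k}^2+\pair{\mu_kv_k,v_k}=\lambda_k\pair{\Phi v_k,v_k}-\im\pair{f_k,v_k}.
\end{equation}

We split the first term on the right at $t=7$. On the collar we use \eqref{E:gap}, then \eqref{E:Phi} and \eqref{E:local}, and then $\norm{\mu_kv_k}^2\le\delta\lambda_k\pair{\mu_kv_k,v_k}$. By the choice of $\delta$,
\begin{equation}\label{E:collar}
\lambda_k\int_{t\le7}\pair{\Phi v_k,v_k}
\le\frac{\lambda_k}{\gamma}\norm{\Phi v_k}^2
\le\frac{C_1^2}{\gamma\lambda_k}\big(\norm{\mu_kv_k}+C\big)^2
\le\pair{\mu_kv_k,v_k}+\frac{C'}{\lambda_k}.
\end{equation}
Beyond the collar we claim that
\begin{equation}\label{E:far}
\limsup_{k\to\infty}\ \lambda_k\int_{t\ge7}\pair{\Phi v_k,v_k}\le0 .
\end{equation}
If $r$ is locally constant on $X\setminus K$, then \eqref{E:gap} holds on $\supp\chi$ with some constant. By \eqref{E:outer}, the expression is then at most $C/\lambda_k$. If $Z$ is a point, we use instead that $\Phi u=0$ on $\{t\ge7\}$. The expression then equals
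\[
\int_{t\ge7}\chi^2\pair{\lambda_k\Phi u_k,\,u_k-u},
\]
which tends to $0$ by \eqref{E:outer} and Rellich's theorem. This proves \eqref{E:far}.

Combining \eqref{E:energy}--\eqref{E:far}, we find
\begin{equation}\label{E:flux}
\e\limsup_{k\to\infty}\norm{\chi u_k}^2\le\big|\im\pair{[D,\chi]u,\chi u}\big| .
\end{equation}
We show that the right side tends to $0$ as the set $\{\chi_1=1\}$ exhausts the fiber. Write $u=u'+u''$ with $u'=\theta u\in\cH$. By Step 1, $u$ vanishes on $\{t<4\}$, so $u''$ is supported in $\{4\le t\le6\}$. Therefore $[D,\chi]u''=(1-\chi)Du''$. The restriction $g$ of $Du''$ to $\{t\ge7\}$ lies in $L^2$ by admissibility. Since $[D,\chi]$ is skew-symmetric,
\[
\pair{[D,\chi]u,\chi u}=\pair{D\chi u',\chi u'}-\pair{Du',\chi^2u'}-\pair{(1-\chi)u',g}+\pair{g,\chi(1-\chi)u}.
\]
The first term on the right is real. The second tends to $-\pair{Du',u'}$, which is real because $u'\in\cH$. The last two tend to $0$ by dominated convergence.

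It follows from \eqref{E:flux} and Step 1 that $u_k\to0$ in $L^2_\loc$ everywhere, so $u=0$. As $u_k$ is bounded in $H^m$ near $\supp d\theta$, \eqref{E:comm} now gives \eqref{E:goal}.

\smallskip\emph{Step 4: case \textup{(b)}.}
Define $\chi$, $v_k$ and $f_k$ as in Step 3. On $X\setminus K$, let $\Gamma$ be $+1$ on the positive eigenbundle of $\Phi$ and $-1$ on its orthogonal complement, and split $v_k=v_k^++v_k^-$ accordingly. Since $\Gamma$ commutes with $\sigma$, the off-diagonal blocks of $D$ have order $0$. Pairing \eqref{E:local} with $\Gamma v_k$ gives, with constants $c,C>0$ depending on $\chi$,
\[
\im\pair{f_k,\Gamma v_k}\ge(c\lambda_k-\e)\norm{v_k^+}^2+\e\norm{v_k^-}^2-C\norm{v_k^+}\norm{v_k^-}
\ge\tfrac12\e\norm{v_k}^2
\]
for large $k$. By Step 1, $\limsup\norm{f_k}\le\sup|d\chi_1|$, the supremum being taken on the fiber over $z$. By completeness we can make this arbitrarily small, with $\chi_1=1$ on any given compact set. So $u_k\to0$ in $L^2_\loc$. This gives \eqref{E:goal}, because $[D,\theta]$ is a compactly supported endomorphism.

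\smallskip\emph{Step 5: case \textup{(c)}.}
For a test section $\phi$, the quantity $\lambda_k\pair{\Theta u_k,\phi}=-\pair{u_k,A^\dagger\phi}$ is bounded. Hence $\Theta u=0$. Since $\Theta$ is invertible almost everywhere, $u=0$. Now \eqref{E:goal} follows from Step 1 and \eqref{E:comm}.

\smallskip\emph{Step 6: case \textup{(d)}.}
We use an exponential weight, in the manner of Agmon \cite{Ag2}. Choose cutoffs $\varphi$ and $\chi$ supported in $\{3<t<7\}$, with $\varphi=1$ near $\{5\le t\le6\}$ and $\chi=1$ near $\supp\varphi$. For $0<\kappa\le1$ put
\[
F_k=\kappa\lambda_k^{1/m}\varphi,\qquad w_k=e^{F_k}\chi u_k .
\]
The difference $e^{F_k}De^{-F_k}-D$ is a sum of terms $(\kappa\lambda_k^{1/m})^jB_j$ for $1\le j\le m$, where $B_j$ is a fixed differential operator of order at most $m-j$. By interpolation, its value on $w_k$ has norm at most $C\kappa(\norm{w_k}_m+\lambda_k\norm{w_k})$. By \eqref{E:local},
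\[
e^{F_k}P_{\lambda_k}e^{-F_k}w_k=[D,\chi]u_k,
\]
which is bounded by Step 1. If $\kappa$ is fixed small enough, Lemma \ref{L:agmon} shows that $\norm{w_k}_m$ is bounded. Hence $\norm{[D,\theta]u_k}\le C\exp(-\kappa\lambda_k^{1/m})$. Then (I) and \eqref{E:local} give
\[
\norm{\theta u_k}\le C\,C_{\lambda_k}\exp(-\kappa\lambda_k^{1/m})\to0 .
\]
Since $(1-\theta)u_k\to0$ by Step 1, this again contradicts $\norm{u_k}=1$.
\end{proof}

\section{Reduction to the hypersurface}\label{S:reduction}

Take the auxiliary metric to be a product on the collar, and let $\nu=dt:Y\to\Sigma$ be the outward conormal. Stereographic projection
\[
\omega(\eta)=\frac{2\eta+(|\eta|^2-1)\,dt}{|\eta|^2+1}
\]
identifies $T^*(Y/Z)$ with $\Sigma\setminus\nu(Y)$. We use it to orient the fibers of $p:\Sigma\to Z$. When the fibers of $X$ have dimension one, this means that inward conormals count $+1$ and outward conormals count $-1$. For a bundle $E\to\Sigma$, define
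\[
[E]_0=[E]-[\pi^*\nu^*E]\in K^0(\Sigma,\nu(Y))=K^0_c(T^*(Y/Z)),\qquad
p_![E]=\topind[E]_0\in K^0(Z).
\]
Classes pulled back from $Y$ integrate to zero over the spheres of $\Sigma\to Y$. So \eqref{E:AScoh} gives
\begin{equation}\label{E:chp}
\ch(p_![E])=\int_{\Sigma/Z}\ch(E)\,\pi^*\Td(Y/Z).
\end{equation}

\begin{prop}\label{P:ktheory}
We have $\topind[\sigma q^{-1}]=p_![W]$.
\end{prop}
\begin{proof}
We first move the class into the collar. The polygonal path $\sigma\to-i\to-1$ consists of invertible endomorphisms over all of $S^*(X/Z)$. Using it, deform $\sigma$, keeping it fixed on $\{t\ge3\}$, to a symbol $\tilde\sigma$ which equals $-1$ on $\{t\le0\}$. Then $\tilde\sigma q^{-1}=1$ outside $\{0<t<3\}$. After a further homotopy, $V$, $\sigma$ and $\Psi$ are independent of $t$ on the collar. As $t$ increases from $0$ to $3$, the two symbols follow, up to positive factors, the polygonal paths
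\begin{equation}\label{E:paths}
\tilde\sigma:\ -h\to-ih\to\sigma,\qquad\qquad q:\ -h\to i\Psi\to\sigma,
\end{equation}
with $h=1$. Both paths consist of invertible endomorphisms for any positive definite $h$ and any hyperbolic pair $(\sigma,\Psi)$. So any such triple defines a class $[\tilde\sigma q^{-1}]\in K^1_c(\Sigma\times(0,3))$, which depends only on its homotopy class.

Next we diagonalize. In the notation of section \ref{S:callias}, the endomorphisms
\[
\Psi\big((1-s)T+sS\big),\qquad0\le s\le1,
\]
are Hermitian and form hyperbolic pairs with $\Psi$. So we may replace $\sigma$ by $\Psi S$. Let $g$ be the isomorphism from the abstract orthogonal sum $E^+_+\oplus E^+_-\oplus E^-_+\oplus E^-_-$ to $V$ which, on each summand, is the inclusion preceded by $|\Psi_E|^{-1/2}$. Here $\Psi_E$ is the compression of $\Psi$ to that summand. Then
\[
g^*\Psi g=\diag(1,-1,1,-1),\qquad g^*\Psi Sg=\diag(1,-1,-1,1).
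\]
Replacing $\sigma$, $\Psi$, $h$ by $g^*\sigma g$, $g^*\Psi g$, $g^*hg$ conjugates $\tilde\sigma q^{-1}$ by $g^*$, and so preserves the class. We then deform $g^*hg$ linearly to $1$.

Now \eqref{E:paths} is scalar on each summand, and we count winding numbers as in \cite[section 4]{K1}. On $E^+_+=W$, both paths run from $-1$ to $1$, with $\tilde\sigma$ passing below the origin and $q$ above it. The quotient has winding number $1$. On the summand where $\sigma=1$ and $\Psi=-1$, both pass below the origin. On the two summands where $\sigma=-1$, each path retraces itself. Thus $[\sigma q^{-1}]=j_![W]$, where $j_![E]\in K^0_c(T^*(X/Z))$ denotes the class of the symbol $e^{2\pi it/3}$ on $E$, extended by the identity.

If $E$ is pulled back from $Y$, this symbol is independent of $\xi$, so its class is zero. Hence $j_![W]=j_![W]_0$. This class is the product of $[W]_0$ with a fixed Bott generator in the variables $(t,\varrho)\in(0,3)\times(0,\infty)$, pushed forward by the open embedding
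\[
(\eta,t,\varrho)\longmapsto(t,\varrho\,\omega(\eta))\in T^*(X/Z).
\]
Rescaling the variables tangent to $Y$ gives an isotopy from this embedding to $(\eta,t,\varrho)\mapsto(t,\eta-\varrho\,dt)$. So $j_![W]_0$ is the Atiyah--Singer pushforward of $[W]_0$ along $Y\hookrightarrow X$, up to a sign which does not depend on any of the data. Consequently $\topind j_![W]=\pm p_![W]$.

To find the sign, let $Y$ be a point, and let $W$ have rank one at the inward conormal and rank zero at the outward one. Then $j_![W]$ is the symbol class of the Toeplitz operator with symbol $e^{2\pi it/3}$ acting on negative frequencies. Its index is $1=p_![W]$.
\end{proof}

\section{Results}\label{S:results}

\begin{thm}\label{T:main}
Let $P=D+i\Phi$ be a family of Callias type satisfying \textup{(U)}, and let $Y$ enclose $K$. Suppose that the number of positive eigenvalues of $\Phi$ is locally constant on $X\setminus K$; for a single operator, suppose this only near $Y$. Then $P$ is Fredholm, and
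\begin{equation}\label{E:main}
\ind(P)=p_![W]\in K^0(Z),\qquad
\ch(\ind(P))=\int_{\Sigma/Z}\ch(W)\,\pi^*\Td(Y/Z).
\end{equation}
\end{thm}

\begin{thm}\label{T:weak}
The same conclusion holds for a family of Callias type under any one of the hypotheses \textup{(b)}, \textup{(c)}, \textup{(d)} of section \ref{S:comparison}, which require only \textup{(I)} in place of \textup{(U)}.
\end{thm}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:weak}]
By Proposition \ref{P:invertible}, $\ind(Q_\lambda)=0$ for large $\lambda$. Lemma \ref{L:relative} and Proposition \ref{P:ktheory} give the first formula, and \eqref{E:chp} gives the second.
\end{proof}

\begin{rem}
The estimate (U) allows the rank of $\Phi$ to jump on a noncompact set. For example, let $D$ be the flat Dirac operator on $\R^n$ and $\Phi=-x_1^2$. For $\lambda=\pm1$, integration by parts gives
\[
\norm{Du}^2\le\norm{P_\lambda u}^2+2\norm{x_1u}\norm u,\qquad
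\norm{x_1u}^2\le\norm{P_\lambda u}\norm u,\qquad
\norm u^2\le2\norm{x_1u}\norm{Du}.
\]
The last two imply $\norm u^3\le4\norm{P_\lambda u}\norm{Du}^2$ and $\norm{x_1u}\norm u\le2\norm{P_\lambda u}\norm{Du}$. Hence $\norm{Du}$ and $\norm u$ are at most $5\norm{P_\lambda u}$. Dilation extends this to all $|\lambda|\ge1$.
\end{rem}

\subsection{Asymptotically commuting potentials}
When the commutator is small at infinity, (U) is no stronger than the Fredholm property.

\begin{prop}\label{P:small}
Let $P$ be of Callias type and Fredholm. Suppose that for every $\eta>0$ there is a compact set outside which
\begin{equation}\label{E:small}
|\pair{[D,\Phi]u,u}|\le\eta\norm{\Phi u}\,\norm u_\cH,\qquad u\in C_c^\infty .
\end{equation}
Then \textup{(U)} holds for some $K$.
\end{prop}
\begin{proof}
We have $\norm u_\cH\le C\norm{Pu}$ for $u$ supported outside a large compact set. Otherwise there would be unit vectors in $\cH$ tending weakly to $0$ whose images tend to $0$, which is impossible for a Fredholm family. Put $N^2=\norm{Du}^2+\lambda^2\norm{\Phi u}^2$. For $|\lambda|\ge1$ we get $\norm u_\cH\le2CN$, and so
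\[
\norm{P_\lambda u}^2=N^2+i\lambda\pair{[D,\Phi]u,u}\ge(1-2C\eta)N^2 .
\]
Taking $\eta=1/(4C)$ proves (U).
\end{proof}

We say that the data are \emph{uniform} if the following hold. The fibers of $X$ and the bundle $V$ have bounded geometry, and $\Phi$ is bounded together with all its covariant derivatives. The operator $D$ is the sum of an $L^2$-bounded operator and a uniformly elliptic operator whose kernel lies within a bounded distance of the diagonal and whose symbols satisfy uniform estimates in normal coordinates. A uniform parametrix \cite{Ko,Sh} then shows that $\cH=H^m$ and that $D$ is self-adjoint on it. So $P$ is of Callias type.

\begin{cor}\label{C:bounded}
Suppose that the data are uniform and that the nonzero eigenvalues of $\Phi$ are bounded away from $0$ outside a compact set. Suppose also that the norm of $[D,\Phi]:H^m\to L^2$, on sections supported outside $K$, tends to $0$ as $K$ exhausts $X$. If $P$ is Fredholm, then \eqref{E:main} holds for every $Y$ enclosing a sufficiently large compact set.
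\end{cor}
\begin{proof}
Near infinity $r$ is locally constant, and the projection onto $\ker\Phi$ is smooth with bounded derivatives. Split $u=u_0+u_1$ with $\Phi u_0=0$ and $u_1\perp\ker\Phi$, so that $\norm{u_1}\le C\norm{\Phi u}$. The operator $B=[D,\Phi]$ is skew-symmetric and $\pair{Bu_0,u_0}=0$. Therefore
\[
\pair{Bu,u}=\pair{Bu,u_1}-\pair{u_1,Bu_0},
\]
which gives \eqref{E:small}. Apply Proposition \ref{P:small} and Theorem \ref{T:main}.
\end{proof}

\subsection{Noncommuting potentials}
Here the commutator may have order $m$ and need not be small.

\begin{cor}\label{C:hyperbolic}
Suppose that the data are uniform and that, outside a compact set $K$,
\[
|(\sigma(\xi)+is\Phi)v|\ge c\,(|\xi|^m+|s|)\,|v|\qquad\text{for all }\xi,\ s\in\R,\ v .
\]
Then for all large $\lambda$ the family $P_\lambda$ is Fredholm, and $\ind(P_\lambda)=p_![W]$ for every $Y$ enclosing $K$.
\end{cor}
\begin{proof}
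In the proof of Lemma \ref{L:agmon}, with $\Theta=\pm i\Phi$, the radii of the balls and all constants can be chosen uniformly. Sum the squares of the local estimates over a uniformly locally finite partition $\sum\phi_j^2=1$. This gives
\[
\norm u_m+|\lambda|\norm u\le C(\norm{P_\lambda u}+\norm u),\qquad u\in C_c^\infty(X\setminus K;V).
\]
So (U) holds for the potential $\lambda_0\Phi$ if $\lambda_0$ is large. Since $\Phi$ is invertible outside $K$, Theorem \ref{T:main} applies.
\end{proof}

In the next statement we follow the notation of \cite{K1}, so the fibers of $X$ are compact manifolds with boundary, and $\pa X$ is at infinity.

\begin{cor}\label{C:scattering}
Let $D$ be an elliptic family of scattering operators of order $m>0$ with Hermitian symbols, and let $\Phi$ be smooth up to $\pa X$ and Hermitian there. Suppose that $(\sigma,\Phi)$ is hyperbolic over $\pa X$ and that $P_\lambda$ is fully elliptic for all $\lambda\ge1$. Then \eqref{E:main} holds with $Y=\pa X$. These hypotheses are satisfied in each of the following cases.
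\begin{enumerate}
\item[(i)] $\Phi|_{\pa X}$ is invertible and commutes with the boundary symbol of $D$. Then $W=V^+_+$.
\item[(ii)] The boundary symbol of $D$ is homogeneous of degree $m$, as it is for Dirac operators, and $P$ is fully elliptic.
\end{enumerate}
\end{cor}
\begin{proof}
Replacing $D$ and $\Phi$ by their symmetric parts does not change the total symbol of $P_\lambda$, and hence does not change the index. The data are then uniform in the interior. By compactness of the corner, Corollary \ref{C:hyperbolic} applies to a hypersurface near $\pa X$ and parallel to it. It computes $\ind(P_\lambda)$ for large $\lambda$, and this equals $\ind(P)$ because the path $P_\lambda$ is fully elliptic.

In case (i), the hypotheses follow by simultaneous diagonalization. In case (ii), full ellipticity says that $\sigma(\xi)+i\Phi$ is invertible over $\pa X$ for all $\xi$, including $\xi=0$. Rescaling $\xi$ and taking adjoints shows that $\sigma(\xi)+is\Phi$ is invertible for all $s\ne0$.
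\end{proof}

\subsection{Sharpness}
Let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. In both of the following examples $V=\C^2$, the potential is bounded and commutes with $\sigma=\xi\tau_3$, and $D$ is an essentially self-adjoint differential operator of order one.

\begin{prop}\label{P:exponential}
For every $c>0$ there is an operator of Callias type on $\R$ with $\Phi$ invertible off $K=\{0\}$ and satisfying \textup{(I)} with $C_\lambda=e^{c|\lambda|}$, for which \eqref{E:main} fails for every $Y=\{\pm R\}$.
\end{prop}
\begin{proof}
Take $D=-i\tau_3\pa_x+\tau_1$ and $\Phi=F'\tau_3$, where $F=-ce^{-x^2}$. Then
\[
D^2=1-\pa_x^2,\qquad P_\lambda=e^{\lambda F}De^{-\lambda F}.
\]
So $P_\lambda$ is invertible with $\norm{P_\lambda^{-1}}\le e^{c|\lambda|}$, and $\ind(P)=0$. At each of the points $\pm R$, the bundle $W$ has rank one at the outward conormal and rank zero at the inward one. Thus $p_![W]=-2$.
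\end{proof}

So the growth rate in (d) is optimal for $m=1$. The example also satisfies the inequality in (U) for each $\lambda$, with a constant depending on $\lambda$. Hence the uniformity in Theorem \ref{T:main} cannot be dropped. The next example shows that the term $\norm{Du}$ in (U) cannot be dropped either, and that completeness is needed in (b).

\begin{prop}\label{P:incomplete}
There is an operator of Callias type on $(0,\infty)$ which satisfies \textup{(I)} with bounded $C_\lambda$ and has $r$ locally constant off $K=[1,2]$, but for which \eqref{E:main} fails for every $Y=\{x_0,x_1\}$ with $x_0<1$ and $x_1>2$.
\end{prop}
\begin{proof}
Take $D=-i\tau_3\pa_x+x^{-1}\tau_1$. The equation $Du=0$ has solutions of size $x$ and $x^{-1}$, so $0$ is a limit point endpoint in Weyl's sense, as is $\infty$. Thus $D$ is essentially self-adjoint. Let $\Phi=\diag(\phi,1)$, where $\phi$ is a cutoff which is $0$ on $(0,1]$ and $1$ on $[2,\infty)$.

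For $u$ supported in $(2,\infty)$ we have $\norm{P_\lambda u}\ge|\lambda|\norm u$. For $u=(u_1,u_2)$ supported in $(0,1)$, put $f=P_\lambda u$. Then
\[
\frac{d}{dx}\big(|u_1|^2-|u_2|^2\big)=2\lambda|u_2|^2+2\re\pair{if,u}.
\]
Integrating over $(0,1)$ gives $|\lambda|\norm{u_2}^2\le\norm f\norm u$. Integrating over $(0,x)$ then gives $|u_1|^2-|u_2|^2\le4\norm f\norm u$ at every point. Hence $\norm u\le6\norm f$, and (I) holds uniformly.

Since $\Phi\ge0$, the operator $P+i\eta$ is invertible for all $\eta>0$, so $\ind(P)=0$. At $x_1$ the bundle $W$ has rank one at both conormals. At $x_0$ it has rank one at the outward conormal and rank zero at the inward one. Thus $p_![W]=-1$.
\end{proof}

\section{Relation to previous results}\label{S:previous}

Case (i) of Corollary \ref{C:scattering} is the main theorem of \cite{K1}, now as an identity in $K^0(Z)$. For a Dirac operator and a commuting potential, \cite[section 5.1]{K1} identifies $[W]_0$ with the symbol class of the induced operator $\pa^+_+$ on $Y$. In that case \eqref{E:main} is the familiar formula $\ind(P)=\ind(\pa^+_+)$. The classical assumptions of \cite{An,Bu} give, after rescaling $\Phi$ if necessary, a bound $\Phi^2-|[D,\Phi]|\ge c>0$ off a compact set. This implies (U), since then $\norm{P_\lambda u}^2\ge\norm{Du}^2+c\norm u^2$ for $|\lambda|\ge1$.

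The versions of Callias' theorem in operator K-theory, such as \cite{Bu,SS,vdD,BL}, allow coefficients in operator algebras, operator-valued potentials or noncompact support conditions, none of which we consider. They require the commutator (in the graded setting, the anticommutator) of $D$ and $\Phi$ to be of order zero, or bounded relative to $\Phi$. For a first order differential operator this forces the corresponding algebraic relation between $\Phi$ and the symbol. Carvalho and Nistor \cite{CN} give a topological formula, in terms of the whole symbol, for all fully elliptic operators on asymptotically commutative Lie manifolds. They deduce a formula for Dirac operators with unbounded potentials on Lie manifolds. Their reduction to an operator which is a multiplication near infinity is the closest precedent for Lemma \ref{L:relative}.

Degenerate potentials were treated by Kottke in \cite{K2}, for a single Dirac operator on an asymptotically conic manifold and a potential of constant rank at infinity. There the index on weighted spaces is $\ind(\pa^+_+)$ plus a defect, which is an odd function of the weight. The idea of deforming $\Phi$ to an invertible potential comes from that paper, where it is carried out with a transition calculus. Step 3 of Proposition \ref{P:invertible} replaces the calculus by an energy identity, and so applies in any order, in any geometry and to kernels of varying rank. We do not compute defects for nonsymmetric weights.

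The passage to large coupling constants appears in Anghel \cite{An} and in Br\"uning and Moscovici \cite{BM}. The loop \eqref{E:paths} is the one used in \cite{K1}. The linear algebra behind $W$ is the classical theory of matrices which are self-adjoint for an indefinite form \cite{GLR}; Ivanov \cite{Iv} uses the same theory in the index problem for self-adjoint boundary conditions.

Two points are left open. For families we need $r$ to be locally constant on all of $X\setminus K$, although for a single operator a neighborhood of $Y$ is enough. Also, the rate in (d) is proved sufficient only for differential operators, and proved optimal only in order one.

\end{document}
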